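\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\theoremstyle{definition}
\newtheorem{lemma}{Lemma}
\newtheorem{thm}{Theorem}
\newtheorem{myexmp}{Example}
\newcommand{\T}{\mathsf{T}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\eps}{\varepsilon}

\begin{document}
\begin{center}
{\Large\bf Orthogonal Gaussian process models:\\[3pt] exact conditions for orthogonality and consistency}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Plumlee and Joseph showed, under boundedness, continuity and rank assumptions, that conditioning makes a Gaussian process orthogonal to a linear mean function. This paper replaces their assumptions by a necessary and sufficient condition, valid on any $\sigma$-finite measure space and for any family of mean functions. It then determines when orthogonality makes the estimated coefficients converge to the least squares coefficients of the response, which can fail even on dense designs. We characterize the design sequences that work for all continuous regressors and, for Mat\'ern covariances, the regressors that work on all dense design sequences. For the Gaussian covariance with a polynomial trend in two or more dimensions, the critical fill distance is of order $\log\log n/\log n$.
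\end{abstract}

\section{Introduction}

Kriging predicts a function $f$ on a region $X$ from finitely many of its values by treating it as a realization of
\begin{equation}\label{eq:UK}
y(x)=\beta^\T g(x)+z(x).
\end{equation}
Here $g$ is a vector of $p$ known regressors and $z$ is a zero mean Gaussian process with covariance function $c$. In calibration and multi-fidelity modeling the coefficients $\beta$ are of interest in their own right. They are hard to interpret, because $z$ can imitate the mean function.

Plumlee and Joseph (2018) addressed this by conditioning $z$ on $\int_X gz=0$. Let
\begin{equation}\label{eq:hH}
h(x)=\int_X c(x,\xi)g(\xi)\dd\xi,\qquad H=\int_X\!\int_X c(\xi,\xi')g(\xi)g(\xi')^\T\dd\xi\dd\xi'.
\end{equation}
Their main theorem assumes that $X\subset\mathbb R^d$ and $g$ are bounded, that $c$ is bounded and continuous, and that $H$ is positive definite. It states that a process with covariance
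\begin{equation}\label{eq:PJ}
c_*(x,x')=c(x,x')-h(x)^\T H^{-1}h(x')
\end{equation}
is almost surely orthogonal to $\beta^\T g$. The parameter is then the least squares coefficient of the path, so its natural counterpart for a given response is
\[
\beta(f)=M^{-1}Lf,\qquad\text{where } Lf=\int_X gf\dd x\ \text{ and }\ M=\int_X gg^\T\dd x .
\]

The theorem leaves two questions open. First, as its authors note, its conditions are only sufficient. Second, it says nothing about the estimate $\hat\beta$ computed from a given response, which they study by simulation. One would like $\hat\beta\to\beta(f)$ whenever the design fills $X$, at least for $f$ in the reproducing kernel Hilbert space (RKHS) $\cH$ of $c$.

As an example, take $X=[-1,1]^2$, $c(x,x')=\exp(-|x-x'|^2)$, $g=1$ and $f(x)=\exp(-|x|^2)$. All the assumptions hold, $f\in\cH$, and $\beta(f)\approx0.56$. We show that there are designs that fill the square and along which $\hat\beta\to0$.

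Orthogonality at the observed locations was proposed by Reich et al.\ (2006). The covariance (\ref{eq:PJ}) with $g=1$ appears in Durrande et al.\ (2013). Plumlee (2017) treats nonlinear means by taking $g$ to be a gradient, and Kuppa et al.\ (2026) carry this over to embedded model error. Conditioning on infinitely many linear functionals is studied by Owhadi and Scovel (2015) and Steinwart (2024) for Gaussian elements of Hilbert and Banach spaces. The target $\beta(f)$ comes from Tuo and Wu (2015). The closest asymptotic theory is that of Tuo (2019) and Wang (2021). It concerns noisy data at uniformly sampled inputs, assumes that the regressors lie in $\cH$, and uses a projected covariance that in general differs from (\ref{eq:PJ}). The assumption on the regressors excludes the Gaussian covariance with a polynomial trend, since that RKHS contains no nonzero polynomial (Minh, 2010). Bolin and Wallin (2024) show that membership of a covariate in $\cH$ also governs the infill behavior of the usual generalized least squares estimate.

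Theorem~\ref{thm:orth} answers the first question in full. For the second, Theorem~\ref{thm:error} gives the exact error of $\hat\beta$ and an optimal benchmark. Theorem~\ref{thm:designs} characterizes the designs that suit all regressors, and Theorem~\ref{thm:regressors} treats the regressors that suit all designs. Theorem~\ref{thm:gauss} gives the threshold for the Gaussian covariance.

\section{Orthogonal Gaussian process models}\label{sec:OGP}

In this section $(X,\mu)$ is any $\sigma$-finite measure space, integrals are with respect to $\mu$, and $\cM$ is any family of measurable mean functions. Each covariance function $k$ is assumed to have a separable RKHS $\cH_k$ of measurable functions. This holds for continuous $k$ on a subset of $\mathbb R^d$. Expansion in an orthonormal basis then gives a jointly measurable Gaussian process, and only such versions are used. We write $k\preceq c$ if $c-k$ is positive semidefinite, and $\|\cdot\|$ for the norm of $\cH=\cH_c$.

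\subsection{Orthogonalization of a Gaussian process}

Call $k$ \emph{orthogonal to $\cM$} if, for each $m\in\cM$, the zero mean Gaussian process $z$ with covariance $k$ almost surely satisfies $\int|mz|<\infty$ and $\int mz=0$. The integrability half of the next lemma is classical (Rajput, 1972).

\begin{lemma}\label{lem:orth}
A covariance $k$ is orthogonal to $\cM$ if and only if, for each $m\in\cM$, we have $\int|m(x)|\,k(x,x)^{1/2}\dd\mu<\infty$ and $\int mu\dd\mu=0$ for all $u\in\cH_k$.
\end{lemma}

Let $\cN$ be the set of $u\in\cH$ such that $mu$ is integrable with integral zero for every $m\in\cM$. From now on $c_*$ denotes the reproducing kernel of the closure of $\cN$ in $\cH$.

\begin{thm}\label{thm:orth}
(a) The following are equivalent.
\begin{enumerate}
\item[(i)] $c_*$ is orthogonal to $\cM$.
\item[(ii)] $\int|m(x)|\,c_*(x,x)^{1/2}\dd\mu<\infty$ for every $m\in\cM$.
\item[(iii)] Among the covariances $k\preceq c$ that are orthogonal to $\cM$, there is a greatest.
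\end{enumerate}
When they hold, the greatest one is $c_*$.

(b) Let $\cM=\{\beta^\T g:\beta\in\mathbb R^p\}$, suppose that the integrals (\ref{eq:hH}) converge absolutely, and let $H^+$ be the Moore--Penrose inverse of $H$. Then $c(x,x')-h(x)^\T H^+h(x')$ is a covariance orthogonal to $\cM$ if and only if
\begin{equation}\label{eq:cond}
\int_X|g(x)|\,c(x,x)^{1/2}\dd\mu<\infty,
\end{equation}
and in that case it equals $c_*$.
\end{thm}

All proofs are in the Appendix. Condition (\ref{eq:cond}) implies the absolute convergence of (\ref{eq:hH}), and it holds under the assumptions of Plumlee and Joseph. Part (b) therefore contains their Lemma 1 and Theorem 1.

\subsection{Some properties}

Finiteness of $h$ and $H$ is not enough. On the real line with $c(x,x')=\exp\{-(x-x')^2\}$ and $g(x)=(1+|x|)^{-1}$, the integrals (\ref{eq:hH}) converge but (\ref{eq:cond}) fails.

Part (a) covers nonlinear means. Suppose that $\cM$ is a separable subset of $L^2(\mu)$ and that $\int c(x,x)\dd\mu<\infty$. Then (ii) holds by the Cauchy--Schwarz inequality, and one null set serves all $m\in\cM$. If $z_*$ has covariance $c_*$ and $y=m+z_*$, then
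\[
\|y-m'\|_2^2=\|z_*\|_2^2+\|m-m'\|_2^2\qquad\text{for all }m'\in\cM .
\]
Thus $m$ is the unique global least squares fit to $y$. Orthogonality to a gradient only makes $m$ a stationary point, a limitation examined by Wang (2021).

\section{Estimation of the mean function}\label{sec:est}

From here on $X=[-1,1]^d$ with Lebesgue measure, $c$ is continuous, and $\cH$ is dense in $C(X)$. The Gaussian, exponential and Mat\'ern covariances qualify. The regressors are continuous and linearly independent.

For a design $D=\{x_1,\ldots,x_n\}$, let $Y$ be the vector of values $f(x_i)$, and let $C$ and $C_*$ be the covariance matrices of $c$ and $c_*$. Let $G$ and $W$ have rows $g(x_i)^\T$ and $h(x_i)^\T$. The fill distance is $\rho=\max_{x\in X}\min_i|x-x_i|$, and a sequence of designs is \emph{dense} if $\rho\to0$. We assume that $G$ has rank $p$, which is true for small $\rho$. The estimate and predictor of Plumlee and Joseph are
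\[
\hat\beta=\hat\beta(f)=(G^\T C_*^{-1}G)^{-1}G^\T C_*^{-1}Y,\qquad
\hat y(x)=\hat\beta^\T g(x)+c_*(x,D)C_*^{-1}(Y-G\hat\beta).
\]
Call $\hat\beta$ \emph{consistent} along a sequence if $\hat\beta(f)\to\beta(f)$ for every $f\in\cH$. The same then holds for $f$ plus any combination of the regressors. Since $\hat\beta=\beta(\hat y)$, inconsistency means that $\hat y$ also fails to converge to $f$ in $L^1$.

\subsection{The exact error}

Consider an estimate $BY$ with $BG=I$. Its \emph{error matrix} $\cE$ is the covariance of $BY-\beta(y)$ under the original model (\ref{eq:UK}). Equivalently, $a^\T\cE a$ is its largest squared error for $a^\T\beta(f)$ over the class
\[
\mathcal F=\{b^\T g+u:\ b\in\mathbb R^p,\ \|u\|\le1\}.
\]
Let $\cE_*$ be the error matrix of $\hat\beta$, and put
\begin{gather*}
J=G^\T C^{-1}G,\qquad R=W^\T C^{-1}G,\qquad \Sigma=H-W^\T C^{-1}W,\\
V=(J+R^\T\Sigma^{-1}R)^{-1},\qquad A=VR^\T\Sigma^{-1}.
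\end{gather*}
The benchmark is the projected covariance $c_\circ$ of Tuo (2019), that is, the covariance of $z_\circ=z-g^\T M^{-1}Lz$. It is also orthogonal to $g$. Let $\hat\beta_\circ$ be the estimate obtained with $c_\circ$ in place of $c_*$, and let $\cE_\circ$ be its error matrix. For vectors and matrices, $|\cdot|$ is the Euclidean or spectral norm.

\begin{thm}\label{thm:error}
(a) For every design and every $f\in\cH$,
\begin{equation}\label{eq:error}
|\hat\beta(f)-ALf|\le|V|^{1/2}\|f\|,\qquad \cE_*=V+(A-M^{-1})H(A-M^{-1})^\T,
\end{equation}
and, with $\sigma_{\min}$ denoting the least singular value,
\begin{equation}\label{eq:obstruction}
\sigma_{\min}(A)^2\,\lambda_{\min}(\Sigma)\,\lambda_{\max}(J)\le1 .
\end{equation}
Along every dense sequence $V\to0$. Hence consistency, $\cE_*\to0$ and $A\to M^{-1}$ are equivalent.

(b) The covariance $c_\circ$ gives the universal kriging predictor. For every design and every $a$, the estimate $a^\T\hat\beta_\circ$ is minimax for $a^\T\beta(f)$ over $\mathcal F$ among all functions of $Y$. Along every dense sequence $\cE_\circ\to0$.
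\end{thm}

The optimality in (b) is the classical argument of Golomb and Weinberger (1959), and $\hat\beta_\circ$ is a Bayes--Sard cubature rule (Karvonen et al., 2018).

The matrix $V$ is the covariance of $\hat\beta$ under the orthogonal model itself, so that model always reports that the error tends to zero. Inequality (\ref{eq:obstruction}) shows how this can mislead. The matrix $J$ measures the cost of interpolating the regressors in $\cH$, and $\Sigma$ measures the remaining uncertainty about $Lz$. If the first grows faster than the second shrinks, the estimate is pulled to zero in some direction.

\subsection{Designs that suit all regressors}

For $v\in\mathbb R^n$ let $s_v=c(\cdot,D)C^{-1}v$ be the simple kriging interpolant, so that $\|s_v\|^2=v^\T C^{-1}v$. For $q\in\{1,\infty\}$ let
\[
\eps_q=\sup\{\|w\|_q:\ w\in\cH,\ \|w\|\le1,\ w=0\text{ on }D\},
\]
where $\|\cdot\|_q$ is the norm of $L^q(X)$.

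\begin{lemma}\label{lem:stab}
Let $f$ be continuous. Suppose that each $\varphi\in\{f,g_1,\ldots,g_p\}$ agrees on $D$ with some $\tilde\varphi\in\cH$ satisfying $\|\tilde\varphi-\varphi\|_q+\eps_q\|\tilde\varphi\|\le\delta$. There is a constant $K$, depending only on $g$ and a bound for $\|f\|_\infty$, such that
\[
|\hat\beta-\beta(f)|+\|\hat y-f\|_q\le K\delta\qquad\text{whenever }K\delta\le1 .
\]
\end{lemma}

This suggests the following quantity, which depends only on the covariance and the design:
\[
\Theta(D)=\max_{v\in[-1,1]^n}\bigl\{\|s_v\|_1+\eps_1\,(v^\T C^{-1}v)^{1/2}\bigr\}.
\]

\begin{thm}\label{thm:designs}
For a dense sequence of designs $D_n$, the following are equivalent.
\begin{enumerate}
\item[(i)] $\sup_n\Theta(D_n)<\infty$.
\item[(ii)] For every $p$, all regressors $g$ and every continuous $f$, we have $\hat\beta\to\beta(f)$ and $\|\hat y-f\|_1\to0$.
\item[(iii)] For $p=1$ and every positive continuous $g$, the estimate is consistent.
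\end{enumerate}
If (i) fails, then for each positive $g$ outside a meagre subset of $C(X)$ there is a subsequence along which $\hat\beta(f)\to0$ for every $f\in\cH$.
\end{thm}

The result is modeled on the convergence criterion of P\'olya (1933) for quadrature rules. The difference is that $g$ enters $\hat\beta$ nonlinearly, and the second term of $\Theta$ has no counterpart there.

For every $c$, some dense sequence violates (i). To see this, add to any design a point $x'$ near $x_1$. As $x'\to x_1$, the norm $\|s_v\|$ tends to infinity for data $1$ and $-1$ at these two points. Meanwhile $\eps_1$ stays away from zero, because a fixed two-dimensional subspace of $\cH$ vanishing on $D$ always contains a unit vector vanishing at $x'$.

\subsection{Regressors that suit all designs}

Call $c$ \emph{local} if $\cH$ contains the restrictions of the functions in $C_c^\infty(\mathbb R^d)$ and is closed under multiplication by them. The exponential and Mat\'ern covariances, isotropic or of product form, are local. Their spaces $\cH$ are restrictions of Sobolev spaces of isotropic or mixed smoothness.

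\begin{thm}\label{thm:regressors}
(a) If $g_1,\ldots,g_p\in\cH$, then along every dense sequence
\[
\cE_\circ\le\cE_*\le\{1+o(1)\}\,\cE_\circ
\]
in the positive semidefinite order. In particular $\hat\beta$ is consistent.

(b) If $c$ is local and some $g_i\notin\cH$, then $\hat\beta$ is inconsistent along some nested dense sequence.
\end{thm}

For a local covariance there is thus a dichotomy. Either $\hat\beta$ is asymptotically minimax, with the exact constant, on every dense sequence, or it is inconsistent on one of them. Part (a) is in the spirit of the theory of asymptotically optimal prediction under equivalent measures (Stein, 1999).

\section{Illustrations with standard covariances}

\subsection{Mat\'ern and exponential covariances}

Both examples are verified in the Appendix.

\begin{myexmp}\label{ex:matern}
Let $c$ be an isotropic Mat\'ern covariance, so that $\cH$ is a Sobolev space of order $s>d/2$. Let $\rho'$ be the least distance between design points. For small $\rho$ we have $\Theta(D)\le2^d+K(\rho/\rho')^s$, with $K$ independent of $D$. Quasi-uniform designs therefore recover $\beta(f)$ for all continuous $f$ and $g$.
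\end{myexmp}

\begin{myexmp}\label{ex:exp}
Let $d=1$ and $c(x,x')=\exp(-|x-x'|/\psi)$, and consider designs that contain $\pm1$ and have spacings $\Delta_i$. Condition (i) holds if and only if
\[
\Bigl(\sum_i\Delta_i^3\Bigr)\Bigl(\sum_i\Delta_i^{-1}\Bigr)
\]
stays bounded. It holds for equally spaced points. It fails almost surely when the interior points are independent and uniform.
\end{myexmp}

\subsection{The Gaussian covariance}

Let $c(x,x')=\exp\{-\sum_j(x_j-x_j')^2/\psi_j^2\}$ with all $\psi_j$ in an interval $[\psi_-,\psi_+]\subset(0,\infty)$. Call a real function $\varphi$ on $X$ \emph{tempered} if it extends to an entire function satisfying
\begin{equation}\label{eq:tempered}
|\varphi(\zeta)|\le K_0(1+|\zeta|)^k\exp\Bigl\{2\sum_j(\operatorname{Im}\zeta_j)^2/\psi_j^2\Bigr\},\qquad \zeta\in\mathbb C^d,
\end{equation}
for some $K_0$ and $k\ge0$. Elements of $\cH$ are tempered. So are polynomials, and products of polynomials with trigonometric polynomials.

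\begin{thm}\label{thm:gauss}
(a) Suppose that $f,g_1,\ldots,g_p$ satisfy (\ref{eq:tempered}). There are positive constants $K,\gamma,\rho_0$, depending only on $d,g,k,K_0$ and $\psi_\pm$, such that every $n$-point design with $\rho\le\rho_0$ satisfies
\[
|\hat\beta-\beta(f)|+\|\hat y-f\|_\infty\le
\begin{cases}K^nn^{-n/2},&d=1,\\[2pt] K\,n^{k+d}\exp\{-\gamma\rho^{-1}\log\rho^{-1}\},&d\ge2,\end{cases}
\]
whenever the right side is at most one. Hence $\hat\beta$ is consistent along every dense sequence if $d=1$. For $d\ge2$ there is $\kappa_1>0$ such that it is consistent whenever $\rho\le\kappa_1\log\log n/\log n$.

(b) Let $d\ge2$ and let the regressors be polynomials with $g_1=1$. There are $\kappa_2<\infty$ and $n$-point designs with $\rho\le\kappa_2\log\log n/\log n$ along which $\hat\beta$ is inconsistent. For ordinary kriging, $\hat\beta(f)\to0$ along these designs for every $f\in\cH$.
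\end{thm}

Part (b) proves the claim in the Introduction. Part (a) covers the one-dimensional test functions of Plumlee and Joseph, and any design whose fill distance decreases as a power of $n$. The bound is uniform in $\psi$. It therefore applies to lengthscales estimated within $[\psi_-,\psi_+]^d$, provided (\ref{eq:tempered}) holds with every $\psi_j=\psi_+$.

\section{Conclusions and discussion}

One integrability condition decides whether conditioning produces an orthogonal Gaussian process. Orthogonality alone does not guarantee a consistent estimate of the mean function. The conditioned covariance is asymptotically optimal when the regressors lie in $\cH$, and otherwise its performance can depend on the design. For responses in $\mathcal F$, the projected covariance is consistent on every dense sequence and leaves the predictor unchanged. It needs only the matrix $M$ in addition to $h$ and $H$.

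We have not closed the gap between $\kappa_1$ and $\kappa_2$. Locality cannot simply be dropped from Theorem~\ref{thm:regressors}(b), as the case $d=1$ of Theorem~\ref{thm:gauss} shows. For other covariances we have the exact criterion $A\to M^{-1}$, but no description of the admissible regressors by their smoothness. All estimation results here concern data without noise.

\appendix
\section*{Appendix: Proof of Lemma~\ref{lem:orth}}

Put $\sigma(x)=k(x,x)^{1/2}$. Suppose that $\int|mz|<\infty$ almost surely, and choose $t$ so that the event $\Omega=\{\int|mz|\le t\}$ has probability at least $1/2$. Choose $\theta>0$ so that a standard normal variable exceeds $\theta$ in absolute value with probability $3/4$. Then $E\{|z(x)|1_\Omega\}\ge\theta\sigma(x)/4$, and Tonelli's theorem gives $\int|m|\sigma\le4t/\theta$.

Conversely, suppose that $\int|m|\sigma<\infty$. Then $E\int|mz|<\infty$. The Bochner integral $r=\int m(x)k(\cdot,x)\dd\mu$ exists in $\cH_k$, and $\langle r,u\rangle=\int mu$ for all $u\in\cH_k$. By Fubini's theorem $E(\int mz)^2=\langle r,r\rangle$. So $\int mz=0$ almost surely if and only if $r=0$. \qed

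\section*{Appendix: Proof of Theorem~\ref{thm:orth}}

We use the fact that $k\preceq k'$ if and only if the unit ball of $\cH_k$ lies in that of $\cH_{k'}$ (Aronszajn, 1950).

(a) Under (ii), the functional $u\mapsto\int mu$ is bounded on $\overline{\cN}$, because $|u(x)|\le\|u\|c_*(x,x)^{1/2}$ there. It vanishes on $\cN$, hence on $\overline{\cN}$, and Lemma~\ref{lem:orth} gives (i).

If $k\preceq c$ is orthogonal to $\cM$, then Lemma~\ref{lem:orth} places the unit ball of $\cH_k$ in that of $\cN$, so $k\preceq c_*$. Thus (i) implies (iii), with greatest element $c_*$.

Finally let $k$ be the greatest element in (iii). For each unit vector $u\in\cN$, the covariance $u(x)u(x')$ is orthogonal to $\cM$ and is dominated by $c$. Therefore $k(x,x)\ge\sup_u u(x)^2=c_*(x,x)$. Lemma~\ref{lem:orth} applied to $k$ gives (ii).

(b) Under (\ref{eq:cond}), $h_i$ represents the bounded functional $u\mapsto\int g_iu$, and $H$ is the Gram matrix of $h_1,\ldots,h_p$. Their span has kernel $h(x)^\T H^+h(x')$ and orthogonal complement $\cN$. This identifies $c_*$, and (ii) holds because $c_*(x,x)\le c(x,x)$.

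Conversely, suppose that the stated function is an orthogonal covariance $k$. Then
\[
c(x,x)^{1/2}\le k(x,x)^{1/2}+|H^+|^{1/2}|h(x)| .
\]
The first term is integrable against $|g|$ by Lemma~\ref{lem:orth}. So is the second, because the double integral in (\ref{eq:hH}) converges absolutely. \qed

\section*{Appendix: Proof of Theorem~\ref{thm:error}}

The joint covariance matrix of $z(D)$ and $Lz$ is positive definite. Indeed, a combination with variance zero defines a measure $a^\T g\dd x+\sum_i t_i\delta_{x_i}$ that annihilates $\cH$, hence all of $C(X)$, so $a=0$ and $t=0$. It follows that $C$, $H$, $\Sigma$, $C_*$ and the covariance matrix $C_\circ$ of $z_\circ(D)$ are invertible. We use the standard identities
\begin{equation}\label{eq:var}
\begin{aligned}
a^\T Ja&=\min\{\|u\|^2:\ u=a^\T g\text{ on }D\},\\
a^\T\Sigma a&=\max\{(a^\T Lw)^2:\ \|w\|\le1,\ w=0\text{ on }D\}.
\end{aligned}
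\end{equation}

(a) Woodbury's formula gives $C_*^{-1}=C^{-1}+C^{-1}W\Sigma^{-1}W^\T C^{-1}$. Hence $G^\T C_*^{-1}G=V^{-1}$ and $C_*^{-1}W=C^{-1}W\Sigma^{-1}H$. With $B=VG^\T C_*^{-1}$ we obtain
\[
\hat\beta=BY,\qquad BW=AH,\qquad BC_*B^\T=V .
\]
Write $f=f_*+h^\T H^{-1}Lf$, where $f_*$ is the projection of $f$ onto $\cN$. Then $\hat\beta(f)=\hat\beta(f_*)+ALf$, and $a^\T\hat\beta$ has squared norm $a^\T Va$ as a functional on $\cN$. This gives the first part of (\ref{eq:error}). In the same way $z=z_*+h^\T H^{-1}Lz$, where $z_*$ has covariance $c_*$ and is uncorrelated with $Lz$. Thus $\hat\beta-\beta(y)=Bz_*(D)+(A-M^{-1})Lz$, which gives the second part. Inequality (\ref{eq:obstruction}) follows from
\[
\lambda_{\min}(\Sigma)\,\sigma_{\min}(A)^2I\le A\Sigma A^\T=VR^\T\Sigma^{-1}RV\le V\le J^{-1}.
\]

Suppose that $V\not\to0$ along a dense sequence. Then, along a subsequence, there are unit vectors $a_n\to a$ with $a_n^\T V^{-1}a_n$ bounded. This quantity is the least squared norm of a function $u_n$ in the RKHS of $c_*$ that equals $a_n^\T g$ on the design. Since $c_*$ is continuous, the $u_n$ are uniformly bounded and equicontinuous, so $u_n\to a^\T g$ uniformly. But $Lu_n=0$, so $Ma=0$, a contradiction. The equivalences now follow from (\ref{eq:error}), because $L$ maps $\cH$ onto $\mathbb R^p$.

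(b) If $G^\T t=g(x)$, then $t^\T z_\circ(D)-z_\circ(x)=t^\T z(D)-z(x)$. The two best linear unbiased predictors therefore minimize the same variance.

Next, $y=g^\T\beta(y)+z_\circ$, so $BY-\beta(y)=Bz_\circ(D)$ whenever $BG=I$. By the Gauss--Markov theorem, $\cE_\circ=(G^\T C_\circ^{-1}G)^{-1}$ is the least error matrix. It tends to zero by the argument used for $V$.

For $a\ne0$, let $r\in\cH$ represent $u\mapsto a^\T\{\beta(u)-\hat\beta_\circ(u)\}$, so that $\|r\|^2=a^\T\cE_\circ a>0$. Optimality of the weights means that $\sum_it_ir(x_i)=0$ whenever $G^\T t=0$. Hence $r=b^\T g$ on $D$ for some $b$. The functions $\pm(r-b^\T g)/\|r\|$ belong to $\mathcal F$, vanish on $D$, and have $a^\T\beta=\pm\|r\|$. Any estimate errs by at least $\|r\|$ on one of them. \qed

\section*{Appendix: Proof of Lemma~\ref{lem:stab}}

Here and below, $K$ denotes a constant that may change from line to line. Put $\hat z=\hat y-\hat\beta^\T g$. The pair $(\hat\beta,\hat z)$ minimizes $\|u\|$ among all $(b,u)\in\mathbb R^p\times\cN$ with $b^\T g+u=f$ on $D$, because for fixed $b$ the minimum of $\|u\|^2$ is $(Y-Gb)^\T C_*^{-1}(Y-Gb)$.

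Let $\tilde M$ have columns $L\tilde g_j$. Then $|\tilde M-M|\le K\delta$. For small $\delta$, the vector $b=\tilde M^{-1}L\tilde f$ therefore satisfies $|b-\beta(f)|\le K\delta$. The function $u=\tilde f-b^\T\tilde g$ lies in $\cN$, and $(b,u)$ is admissible. Hence $\eps_q\|\hat z\|\le\eps_q\|u\|\le K\delta$. Now
\[
w=\tilde f-\hat\beta^\T\tilde g-\hat z=u-\hat z+(b-\hat\beta)^\T\tilde g
\]
belongs to $\cH$ and vanishes on $D$, so $\|w\|_q\le K\delta(1+|b-\hat\beta|)$. Also $Lw=\tilde M(b-\hat\beta)$, so $|b-\hat\beta|\le K\|w\|_q$. For small $\delta$ these two inequalities give $|b-\hat\beta|+\|w\|_q\le K\delta$. The identity $f-\hat y=w+(f-\tilde f)+\hat\beta^\T(\tilde g-g)$ completes the proof. \qed

\section*{Appendix: Proof of Theorem~\ref{thm:designs}}

For $\varphi\in C(X)$, write $s_\varphi$ for the interpolant of its values on the design.

Assume (i), with $\Theta(D_n)\le\Theta_0$. Given $\varphi\in C(X)$ and $\eta>0$, choose $u\in\cH$ with $\|\varphi-u\|_\infty\le\eta$. Then $\tilde\varphi=u+s_{\varphi-u}$ agrees with $\varphi$ on the design, and
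\[
\|\tilde\varphi-\varphi\|_1+\eps_1\|\tilde\varphi\|\le(2^d+\Theta_0)\eta+\eps_1\|u\|.
\]
The unit ball of $\cH$ is equicontinuous, so $\eps_1\to0$. Since $\eta$ is arbitrary, Lemma~\ref{lem:stab} gives (ii). Clearly (ii) implies (iii).

It remains to prove the last assertion, which also shows that (iii) implies (i). For $p=1$,
\[
A=\frac{R}{R^2+J\Sigma},\qquad\text{so}\qquad |A|\le(R^2+J\Sigma)^{-1/2}.
\]
Here $R=\int gs_g$, $J=\|s_g\|^2$, and $\Sigma$ is given by (\ref{eq:var}). For each design these are continuous functions of $g\in C(X)$. The sets
\[
E_N=\{g\in C(X):\ R^2+J\Sigma\le N^2\text{ for every design }D_n\},\qquad N=1,2,\ldots,
\]
are therefore closed.

Suppose that $E_N$ contains the closed ball with center $g_0$ and radius $r$. Fix a design in the sequence, and unit vectors $w,t\in\cH$ with $w=0$ on that design. Let $\Phi$ be either of the bilinear forms
\[
\Phi(u,v)=\int us_v\dd x,\qquad \Phi(u,v)=\langle s_v,t\rangle\int uw\dd x
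\]
on $C(X)$, and put $Q(u)=\Phi(u,u)$. In both cases $|Q|\le N$ on the ball. From $2Q(u)=Q(g_0+u)+Q(g_0-u)-2Q(g_0)$ we get $|Q(u)|\le2N\|u\|_\infty^2/r^2$ for all $u$. Polarization gives
\[
|\Phi(u,v)+\Phi(v,u)|\le8N/r^2\qquad\text{whenever }\|u\|_\infty,\|v\|_\infty\le1 .
\]
Now let $u$ vanish on the design. Then $s_u=0$, so $\Phi(v,u)=0$. Such functions $u$ still determine the $L^1$ norm by duality, because the design is a null set. Taking suprema over $u$, $w$ and $t$ yields $\|s_v\|_1\le8N/r^2$ and $\eps_1\|s_v\|\le8N/r^2$. Hence $\Theta(D_n)\le16N/r^2$ for all $n$.

So if (i) fails, every $E_N$ is nowhere dense. By Baire's theorem some positive $g$ lies outside their union. For each such $g$ we have $A\to0$ along a subsequence, and (\ref{eq:error}) gives $\hat\beta(f)\to0$ along it for all $f\in\cH$. This is inconsistent, since $\beta(h)=H/M\ne0$. \qed

\section*{Appendix: Proof of Theorem~\ref{thm:regressors}}

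(a) Let $\Pi$ be the orthogonal projection of $\cH$ onto the span of the $c(\cdot,x_i)$. Along a dense sequence $\Pi u\to u$ for every $u\in\cH$. This holds for $u=c(\cdot,x)$ by continuity, and in general by density.

The matrix $\Sigma$ is the Gram matrix of the functions $h_i-\Pi h_i$, and
\[
(M-R)_{ij}=\langle h_i-\Pi h_i,\ g_j-\Pi g_j\rangle .
\]
The entries of $Z=\Sigma^{-1/2}(M-R)$ are thus inner products of unit vectors with the $g_j-\Pi g_j$. It follows that $Z\to0$, $\Sigma\to0$ and $R\to M$. Also $J$ is bounded, by (\ref{eq:var}).

Put $S=\Sigma^{-1/2}MVM\Sigma^{-1/2}$. We have $V\le R^{-1}\Sigma R^{-\T}$ and
\[
\Sigma^{-1/2}MR^{-1}\Sigma^{1/2}=I+ZR^{-1}\Sigma^{1/2}\to I,
\]
so $S\le\{1+o(1)\}I$. Since $AR=I-VJ$,
\[
\Sigma^{-1/2}(MA-I)=\bigl(Z-S\Sigma^{1/2}M^{-1}J\bigr)R^{-1}\to0 .
\]
Substitution in (\ref{eq:error}) gives $M\cE_*M\le\{1+o(1)\}\Sigma$. Finally, $\Sigma$ is the least error covariance of a linear predictor of $Lz$ from $z(D)$, so $\Sigma\le M\cE_\circ M$. The inequality $\cE_\circ\le\cE_*$ follows from Theorem~\ref{thm:error}(b).

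(b) Say $g_1\notin\cH$. There is a point $x_0\in X$ such that $g_1$ agrees with no element of $\cH$ on any neighborhood of $x_0$ in $X$. Otherwise a smooth partition of unity would put $g_1$ in $\cH$. Let $U$ be the intersection of $X$ with a closed ball about $x_0$, so small that the regressors remain linearly independent on $X\setminus U$.

Fix any design $D_0$. Choose smooth functions $w_1,\ldots,w_p$, compactly supported in the interior of $X$ away from $U\cup D_0$, such that $Lw_j$ is the $j$th coordinate vector. By (\ref{eq:var}), every design $D$ with $D_0\subset D\subset D_0\cup U$ satisfies
\[
\lambda_{\min}(\Sigma)\ge\Bigl(\sum_j\|w_j\|^2\Bigr)^{-1}.
\]
On the other hand, $J_{11}$ is unbounded over these designs. If it were bounded, then the least norm interpolants of $g_1$ on designs filling $U$ would have a weak limit point in $\cH$ equal to $g_1$ on $U$.

By (\ref{eq:obstruction}), any design can therefore be enlarged to make $\sigma_{\min}(A)$ as small as we please. Alternate such enlargements with additions of points from a countable dense set. This gives a nested dense sequence with $\sigma_{\min}(A)\to0$, and Theorem~\ref{thm:error} applies. \qed

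\section*{Appendix: Verification of the examples}

If $u\in\cH$ interpolates $v$, then $s_v$ and $u-s_v$ have norms at most $\|u\|$. Hence
\begin{equation}\label{eq:theta}
\|s_v\|_1+\eps_1\|s_v\|\le\|u\|_1+2\eps_1\|u\| .
\end{equation}

In Example~\ref{ex:matern}, take $u(x)=\sum_iv_i\chi\{(x-x_i)/\rho'\}$, where $\chi$ is smooth, $0\le\chi\le\chi(0)=1$, and $\chi$ is supported in the open ball of radius $1/2$. The terms have disjoint supports, so $\|u\|_1\le2^d$. The Sobolev norm of $u$ of integer order $l$ is at most $K(\rho')^{-l}$, and interpolation gives $\|u\|\le K(\rho')^{-s}$. For small $\rho$, a function $w$ vanishing on $D$ satisfies $\|w\|_2\le K\rho^s\|w\|$ (Arcang\'eli et al., 2007). So $\eps_1\le K\rho^s$, and (\ref{eq:theta}) gives the claim.

In Example~\ref{ex:exp}, $\|u\|^2$ is equivalent to $\int(u^2+u'^2)$. If $w$ vanishes on $D$, then $\int|w|\le\Delta_i^{3/2}(\int w'^2)^{1/2}$ on each interval between neighboring points. So $\eps_1^2\le K\sum\Delta_i^3$. The function equal to $(x-x_i)(x_{i+1}-x)$ on each interval gives the reverse bound. Piecewise linear interpolants have $\|u\|_1\le2$ and $\|u\|^2\le K\sum\Delta_i^{-1}$, while data of alternating sign force $\int (s_v')^2\ge4\sum\Delta_i^{-1}$. With (\ref{eq:theta}) this proves the criterion.

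For $N$ spacings, $\sum\Delta_i^3\ge8/N^2$. Uniform spacings are distributed as $2e_i/\sum_je_j$ with independent standard exponential $e_i$. Since $E(1/e_i)=\infty$, the quantity $N^{-2}\sum\Delta_i^{-1}$ tends to infinity in probability. It is therefore almost surely unbounded. \qed

\section*{Appendix: Proof of Theorem~\ref{thm:gauss}}

Put $\tau_j=2/\psi_j^2$ and $\phi(x)=\exp(-\sum_j\tau_jx_j^2/2)$. The space $\cH$ consists of the functions $\phi F$, where $F(\zeta)=\sum_\alpha F_\alpha\zeta^\alpha$ is entire with real coefficients and
\begin{equation}\label{eq:fock}
\|\phi F\|^2=\sum_\alpha F_\alpha^2\,\frac{\alpha!}{\tau^\alpha}
=\int_{\mathbb C^d}|F(\zeta)|^2\prod_j\frac{\tau_j}{\pi}e^{-\tau_j|\zeta_j|^2}\dd\zeta<\infty
\end{equation}
(Steinwart et al., 2006). By the Cauchy--Schwarz inequality,
\begin{equation}\label{eq:point}
|F(\zeta)|\le\|\phi F\|\exp\Bigl(\sum_j\tau_j|\zeta_j|^2/2\Bigr).
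\end{equation}
In particular, elements of $\cH$ satisfy (\ref{eq:tempered}) with $k=0$.

\emph{Part (a), interpolants of moderate norm.} Let $\varphi=\phi F$ satisfy (\ref{eq:tempered}). Then
\[
|F(\zeta)|\le K_0(1+|\zeta|)^k\exp\Bigl(\sum_j\tau_j|\zeta_j|^2/2\Bigr).
\]
Cauchy's estimate with radii $(\alpha_j/\tau_j)^{1/2}$ and Stirling's formula give
\[
F_\alpha^2\,\alpha!/\tau^\alpha\le K(1+|\alpha|)^{k+d/2},
\]
where $|\alpha|$ is the total degree. Let $P$ be the Taylor polynomial of $F$ of total degree $N=16dn$. Summing the last bound gives $\|\phi P\|\le Kn^{k+d}$.

On the polydisc of radius $\sqrt N$ we have $|F|\le K^N$. So on the polydisc of radius $2$, the homogeneous part of $F$ of degree $l$ is at most $K^N(2/\sqrt N)^l$. Summing over $l>N$ gives $|F-P|\le K^nn^{-8dn}$ there.

Let $Q$ be the tensor product polynomial interpolant of $F-P$ on the grid formed by the coordinates of the design points. Its degree in each variable is less than $n$. Write it in Newton's form. By Cauchy's formula on the torus of radius $2$, each divided difference is at most $2^d$ times the bound for $|F-P|$. The absolute values of the coefficients of a Newton basis polynomial of total degree $l$ sum to at most $2^l$. Hence those of $Q$ sum to at most $K^nn^{-8dn}$. For each monomial in $Q$ we have $\|\phi x^\alpha\|\le K^nn^{dn/2}$, so $\|\phi Q\|\le K$.

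Therefore $\tilde\varphi=\phi(P+Q)$ agrees with $\varphi$ on $D$, and
\begin{equation}\label{eq:approx}
\|\tilde\varphi\|\le Kn^{k+d},\qquad\|\tilde\varphi-\varphi\|_\infty\le K^nn^{-8dn}.
\end{equation}

\emph{Part (a), the bound for $\eps_\infty$.} Let $d=1$, and let $\phi F$ have norm at most one and vanish on $D$. Apply the maximum principle to $F(\zeta)/\prod_i(\zeta-x_i)$ on the disc of radius $1+\sqrt n$. With (\ref{eq:point}) this gives $\eps_\infty\le K^nn^{-n/2}$.

For $d\ge2$ we use Theorem 11.22 of Wendland (2005). It states that, for an isotropic Gaussian covariance on a cube, there are $\gamma,\rho_0>0$ with $\eps_\infty\le\exp(-\gamma\rho^{-1}\log\rho^{-1})$ for $\rho\le\rho_0$. Comparison of spectral densities shows that $c\preceq(\psi_+/\psi_-)^dc_-$, where $c_-$ has all lengthscales equal to $\psi_-$. So the bound holds for $c$, uniformly in $\psi$, with an extra constant factor.

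We may take $\gamma\le1$ and $\rho_0<1$. Since $n\ge1/\rho$, the second bound in (\ref{eq:approx}) is at most $K\exp(-\gamma\rho^{-1}\log\rho^{-1})$. Lemma~\ref{lem:stab} with $q=\infty$ now gives both error bounds. If $\rho\le\kappa_1\log\log n/\log n$, then $\rho^{-1}\log\rho^{-1}\ge\{1+o(1)\}\kappa_1^{-1}\log n$. Any $\kappa_1<\gamma/(k+d)$ therefore suffices.

\emph{Part (b), the designs.} Let $m$ be the largest odd integer not exceeding $\kappa\log n/\log\log n$, with $\kappa>0$ to be chosen. Let $t_1=-1,\ldots,t_m=1$ be equally spaced, so that one of them is $0$. The design consists of the grid $\{t_1,\ldots,t_m\}^d$ and any $N=n-m^d$ further points on the first coordinate axis. Then $\rho\le\sqrt d/(m-1)$, and $N\ge n/2$ for large $n$.

\emph{Part (b), a lower bound for $\Sigma$.} Let $P(x)$ be the product of $x_2-t_i$ over $i$, where $x_2$ here denotes the second coordinate of $x$. It vanishes on the design. For a unit vector $a$, put $w=\phi P^2a^\T g$. By (\ref{eq:fock}), $\|w\|\le\exp(Km\log m)$.

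Outside a set of measure at most $2^d\theta$ we have $|P|\ge(\theta/m)^m$. Fix $\theta$ so small that any such set carries at most half of $\int(a^\T g)^2$, for every unit $a$. Then
\[
a^\T Lw=\int\phi P^2(a^\T g)^2\dd x\ge\exp(-Km\log m).
\]
By (\ref{eq:var}), $\lambda_{\min}(\Sigma)\ge\exp(-Km\log m)$, with $K$ independent of $\kappa$. Choosing $\kappa$ small makes this at least $n^{-1/4}$ for large $n$.

\emph{Part (b), a lower bound for $J$.} We show that $J_{11}\ge\sqrt n/K$ for large $n$. Growth of this kind for equally spaced points on an interval was studied by Xu and Stein (2017). We may assume $J_{11}\le N^2$.

Let $\phi F$ be the least norm interpolant of $1$, and put $F_1(\zeta)=F(\zeta,0,\ldots,0)$. By (\ref{eq:fock}), the one-dimensional squared norm of $F_1$ is at most $J_{11}$. The function $F_1$ agrees with $F_0(\zeta)=\exp(\tau_1\zeta^2/2)$ at $N$ points of $[-1,1]$. Let $r^2=N/(5\tau_1)$, so that $r\ge4$ for large $n$. Divide $F_1-F_0$ by the monic polynomial with these $N$ zeros, and apply the maximum principle on the disc of radius $r$. With (\ref{eq:point}) this gives, for $|\zeta|\le r/4$ and large $n$,
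\[
\frac{|F_1(\zeta)-F_0(\zeta)|}{|F_0(\zeta)|}\le(N+1)\,e^{N/5}\,(2/3)^N\le\frac12 .
\]
The integral in (\ref{eq:fock}) then yields
\[
J_{11}\ge\frac{\tau_1}{4\pi}\int_{|\zeta|\le r/4}\exp\{-2\tau_1(\operatorname{Im}\zeta)^2\}\dd\zeta\ge r/K\ge\sqrt n/K .
\]

The two lower bounds and (\ref{eq:obstruction}) give $\sigma_{\min}(A)^2\le Kn^{-1/4}\to0$. By Theorem~\ref{thm:error} the estimate is inconsistent. If $p=1$, then $A\to0$, and (\ref{eq:error}) gives $\hat\beta(f)\to0$ for every $f\in\cH$. \qed

\section*{References}
\begingroup
\small\setlength{\parindent}{0pt}\setlength{\parskip}{3pt}

Arcang\'eli, R., L\'opez de Silanes, M.~C. and Torrens, J.~J. (2007) An extension of a bound for functions in Sobolev spaces, with applications to $(m,s)$-spline interpolation and smoothing. \textit{Numerische Mathematik}, \textbf{107}, 181--211.

Aronszajn, N. (1950) Theory of reproducing kernels. \textit{Transactions of the American Mathematical Society}, \textbf{68}, 337--404.

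Bolin, D. and Wallin, J. (2024) Spatial confounding under infill asymptotics. arXiv:2403.18961.

Durrande, N., Ginsbourger, D., Roustant, O. and Carraro, L. (2013) ANOVA kernels and RKHS of zero mean functions for model-based sensitivity analysis. \textit{Journal of Multivariate Analysis}, \textbf{115}, 57--67.

Golomb, M. and Weinberger, H.~F. (1959) Optimal approximation and error bounds. In \textit{On Numerical Approximation} (ed. R.~E. Langer), 117--190. University of Wisconsin Press.

Karvonen, T., Oates, C.~J. and S\"arkk\"a, S. (2018) A Bayes--Sard cubature method. \textit{Advances in Neural Information Processing Systems}, \textbf{31}.

Kuppa, M., Sargsyan, K., Panesi, M. and Najm, H.~N. (2026) Model error embedding with orthogonal Gaussian processes. arXiv:2602.17923.

Minh, H.~Q. (2010) Some properties of Gaussian reproducing kernel Hilbert spaces and their implications for function approximation and learning theory. \textit{Constructive Approximation}, \textbf{32}, 307--338.

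Owhadi, H. and Scovel, C. (2015) Conditioning Gaussian measure on Hilbert space. arXiv:1506.04208.

Plumlee, M. (2017) Bayesian calibration of inexact computer models. \textit{Journal of the American Statistical Association}, \textbf{112}, 1274--1285.

Plumlee, M. and Joseph, V.~R. (2018) Orthogonal Gaussian process models. \textit{Statistica Sinica}, \textbf{28}, 601--619. arXiv:1611.00203.

P\'olya, G. (1933) \"Uber die Konvergenz von Quadraturverfahren. \textit{Mathematische Zeitschrift}, \textbf{37}, 264--286.

Rajput, B.~S. (1972) Gaussian measures on $L_p$ spaces, $1\le p<\infty$. \textit{Journal of Multivariate Analysis}, \textbf{2}, 382--403.

Reich, B.~J., Hodges, J.~S. and Zadnik, V. (2006) Effects of residual smoothing on the posterior of the fixed effects in disease-mapping models. \textit{Biometrics}, \textbf{62}, 1197--1206.

Stein, M.~L. (1999) \textit{Interpolation of Spatial Data: Some Theory for Kriging}. Springer.

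Steinwart, I. (2024) Conditioning of Banach space valued Gaussian random variables: an approximation approach based on martingales. arXiv:2404.03453.

Steinwart, I., Hush, D. and Scovel, C. (2006) An explicit description of the reproducing kernel Hilbert spaces of Gaussian RBF kernels. \textit{IEEE Transactions on Information Theory}, \textbf{52}, 4635--4643.

Tuo, R. (2019) Adjustments to computer models via projected kernel calibration. \textit{SIAM/ASA Journal on Uncertainty Quantification}, \textbf{7}, 553--578.

Tuo, R. and Wu, C.~F.~J. (2015) Efficient calibration for imperfect computer models. \textit{The Annals of Statistics}, \textbf{43}, 2331--2352.

Wang, Y. (2021) Penalized projected kernel calibration for computer models. arXiv:2103.00807.

Wendland, H. (2005) \textit{Scattered Data Approximation}. Cambridge University Press.

Xu, W. and Stein, M.~L. (2017) Maximum likelihood estimation for a smooth Gaussian random field model. \textit{SIAM/ASA Journal on Uncertainty Quantification}, \textbf{5}, 138--175.

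\endgroup
\end{document}
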